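\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\sHom}{\ms H\!om}
\newcommand{\CF}{\ms C\!\ms F}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\condC}{\textup{(\textbf C)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Equations for the Clifford algebra of a finite morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Krashen--Lieblich existence theorem for the
Clifford algebra of a finite morphism by writing the Clifford functor as the
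solution set of finitely many quadratic equations. The universal property
then holds for all quasi-coherent algebras, which makes base change
automatic. We also correct the original statement in some degenerate cases.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our purpose in this note is to prove, by equating coefficients, that the
Clifford algebra of a finite morphism exists and commutes with base change.

To a form $f$ of degree $d$ in $y_1,\dots,y_n$, Roby \cite{Roby} attached the
universal algebra over which $f$ becomes the $d$-th power of a linear form.
Krashen and Lieblich \cite{KL} recognized it as an invariant of the cover
$y_0^d=f$ of $\mathbf P^{n-1}$, and extended it to finite morphisms
$\phi:X\to Y$ over a base $S$. Their theory rests on an existence theorem
\cite[Theorem~2.2.8]{KL}. Suppose that $\phi_*\ms O_X$ and its tensor square
are \emph{friendly}, a base change condition recalled below. The theorem
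provides an $\ms O_S$-algebra $\ms C_\phi$, compatible with base change, whose
homomorphisms to a locally free algebra $\ms B$ correspond to homomorphisms
from $\phi_*\ms O_X$ to the pullback of $\ms B$.

The proof in \cite[\S2.3]{KL} has three stages. A universal module is obtained
from a projection formula in infinite rank, which needs a lemma on colimits of
sheaves. A free algebra is then built on a unital module. Finally, the ideal
of relations is found using a category of ``agreeable algebras.'' Each stage
is checked separately against base change.

The theorem becomes easier when $\ms B$ is allowed to be arbitrary. Every
module is a direct summand of a commutative algebra, so friendliness already
permits us to equate coefficients lying in any module. The relations of
$\ms C_\phi$ can then be read off. Gluing and base change both follow from the
remark that, given $R\to R'$, an $R'$-algebra is also an $R$-algebra. This
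remark is not available within the class of locally free algebras. Thus the
auxiliary constructions disappear, and the conclusion is stronger:
$\ms C_\phi$ is characterized by its universal property even when it is not
locally free.

Read word for word, \cite[Theorem~2.2.8]{KL} is false, for two reasons. It
omits the evidently intended assumption that $\phi$ is finite. More seriously,
its hypotheses do not control the requirement that a homomorphism send $1$ to
$1$. The second problem is resolved by asking that $\ms O_Y$ be friendly as
well. This is part of \cite[Definition~3.0.1]{KL}, and holds wherever the
theorem is applied in that paper. Over a connected base we show that it is
automatic, unless the Clifford functor is empty on every nonzero locally free
algebra. In that degenerate case the existence assertion of \cite{KL} is still
true, but compatibility with base change can fail. Theorem~\ref{main} gives
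the precise result.

The Clifford functor, friendliness, and the idea of presenting $\ms C_\phi$
by a universal linear map made multiplicative are due to Krashen and Lieblich.
Equating coefficients is the classical construction of Weil restriction
\cite[\S7.6]{BLR}. Its noncommutative form, along a finite-dimensional
algebra, appears in \cite{Tambara}, \cite[\S5.1.2]{AJ} and
\cite[Example~2.2.2]{KL}. Passing from algebras to modules through
$R\oplus M$ is a standard device in the theory of cohomology and base change;
compare \cite[\S7.7]{EGA3}. For commutative algebras and flat morphisms,
Halpern-Leistner and Preygel \cite{HLP} deduce a left adjoint to pullback from
one on modules. Mondal and Mukherjee \cite{MM} give explicit Clifford algebras
for families of hypersurfaces, and refer to \cite{KL} for the general case.
No result of \cite{KL} is used in our proofs.

\subsection{Structure of paper}
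Section~\ref{existence} states and proves the theorem. The argument that
replaces \cite[\S2.3]{KL} is Section~\ref{construction}, and
Section~\ref{unit} treats the cases in which $\ms O_Y$ is not assumed
friendly. Section~\ref{counter} contains the counterexamples to the
unqualified statement. In Appendix~\ref{explicit} we recover Roby's algebra
and show that $\ms C_\phi$ need not be locally free, a point left open in
\cite[\S2.2]{KL}.

\section{Definitions and existence}\label{existence}

\subsection{Notation}
Let $\phi:X\to Y$ be a morphism of $S$-schemes, let $\pi:Y\to S$ be the
structure map, and put $\ms A=\phi_*\ms O_X$. Algebras are associative and
unital, and may be zero. The letters $R$ and $R'$ denote commutative rings.
Locally free algebras may have infinite rank. We write $\Hom$ for linear maps
and $\Hom_\alg$ for algebra homomorphisms.

Suppose that $S=\Spec R$. For an $R$-module $M$, let $M_Y$ be the pullback to
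$Y$ of the associated sheaf. Given $\lambda:\ms N\to\ms O_Y$ and $m\in M$, we
write $\lambda m:\ms N\to M_Y$ for the map $a\mapsto\lambda(a)\otimes m$.

If $g:Y'\to Y$ is the base change along $R\to R'$ and $M$ is an $R'$-module,
then $g_*M_{Y'}=M_Y$. Indeed, on an affine open $\Spec E\subset Y$ this reads
$(E\otimes_RR')\otimes_{R'}M=E\otimes_RM$. By adjunction,
\begin{equation}\label{adj}
\Hom(g^*\ms N,M_{Y'})=\Hom(\ms N,M_Y).
\end{equation}
When $\ms N$ and $M$ are algebras, the same holds with $\Hom_\alg$ on both
sides.

\subsection{The Clifford functor and the existence theorem}
We recall the definitions of \cite[\S2.2]{KL}, enlarging the domain of the
functor.

\begin{defn}
The \emph{Clifford functor} sends a quasi-coherent $\ms O_S$-algebra $\ms B$
to the sheaf of sets
\[\CF_\phi(\ms B)=\pi_*\sHom_\alg(\ms A,\pi^*\ms B).\]
A \emph{Clifford algebra} for $\phi$ is a quasi-coherent $\ms O_S$-algebra
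$\ms C_\phi$ with an isomorphism
$\sHom_\alg(\ms C_\phi,\ms B)\cong\CF_\phi(\ms B)$, natural in all
quasi-coherent algebras $\ms B$.
\end{defn}

By Yoneda's lemma, $\ms C_\phi$ together with its universal homomorphism
$\ms A\to\pi^*\ms C_\phi$ is unique up to unique isomorphism.

\begin{defn}
A finite locally free sheaf $\ms N$ on $Y$ is \emph{friendly} if
$\pi_*(\ms N^\vee)$ is finite locally free and the base change map
\[f^*\pi_*(\ms N^\vee)\to\pi'_*g^*(\ms N^\vee)\]
is an isomorphism for every $f:S'\to S$. Here $g$ and $\pi'$ are the
projections of $Y'=Y\times_SS'$. The morphism $\phi$ satisfies
\emph{condition} \condC\ if $\ms A$ and $\ms A\otimes\ms A$ are friendly.
\end{defn}

\begin{rem}\label{friendly}
Friendliness is local on $S$. It passes to direct summands, since base change
maps respect direct sums. It is also preserved by base change: given
$S''\to S'\to S$, the base change map for $S''\to S$ is the pullback of the
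one for $S'\to S$ followed by the one for $S''\to S'$. The first two are
isomorphisms, hence so is the third.
\end{rem}

\begin{thm}\label{main}
Let $\phi:X\to Y$ satisfy condition \condC.
\begin{enumerate}[1.]
\item\label{exists}
Suppose that $\ms O_Y$ is friendly, or that $S$ is the spectrum of a field,
or that $\pi$ is proper, flat and of finite presentation. Then $\ms C_\phi$
exists. Locally on $S$, it has finitely many generators and finitely many
relations, all of degree at most $2$.
\item\label{change}
Let $\phi':X'\to Y'$ be the base change of $\phi$ along $f:S'\to S$. Suppose
that $\phi$ is finite or, more generally, that
$g^*\ms A\to\phi'_*\ms O_{X'}$ is an isomorphism. Then $\phi'$ satisfies
\condC. In each case of part~\ref{exists}, $\ms C_{\phi'}$ exists and is
canonically isomorphic to $f^*\ms C_\phi$.
\item\label{literal}
Assume nothing further about $\phi$ or $\pi$, but let the connected components
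of $S$ be open (for example, $S$ connected or locally noetherian). Then there
is a quasi-coherent algebra $\ms C$ with
$\Hom_\alg(\ms C,\ms B)\cong\Hom_\alg(\ms A,\pi^*\ms B)$, naturally in locally
free algebras $\ms B$.
\end{enumerate}
\end{thm}

\subsection{Construction by equating coefficients}\label{construction}

\begin{lem}\label{coefficients}
Let $S=\Spec R$ and let $\ms N$ be friendly. For every $R$-module $M$, the map
\[\theta_M:\Hom(\ms N,\ms O_Y)\otimes_RM\to\Hom(\ms N,M_Y),\qquad
\lambda\otimes m\mapsto\lambda m,\]
is bijective. In particular, if $\lambda_1,\dots,\lambda_n$ is a basis of
$\Hom(\ms N,\ms O_Y)$, then each linear map $\ms N\to M_Y$ equals
$\sum\lambda_im_i$ for unique $m_i\in M$.
\end{lem}

\begin{proof}
For a commutative $R$-algebra $R'$, equation \eqref{adj} identifies
$\theta_{R'}$ with the base change map for $\Spec R'\to\Spec R$ on global
sections. Hence $\theta_{R'}$ is bijective. Take $R'=R\oplus M$, with $M$ an
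ideal of square zero. Then $\theta_{R'}=\theta_R\oplus\theta_M$, so $\theta_M$
is bijective.
\end{proof}

For any morphism $\Spec R\to S$, let $Y_R$ and $\ms A_R$ be the base changes
of $Y$ and $\ms A$. Define a functor on all $R$-algebras by
\[F_R(B)=\Hom_\alg(\ms A_R,B_{Y_R}).\]

\begin{prop}\label{equations}
Let $S=\Spec R$. Suppose that $\ms A$, $\ms A\otimes\ms A$ and $\ms O_Y$ are
friendly, and that the $R$-modules $\Hom(\ms A,\ms O_Y)$,
$\Hom(\ms A\otimes\ms A,\ms O_Y)$ and $\Gamma(Y,\ms O_Y)$ have finite bases
$(\lambda_i)_{i=1}^n$, $(\mu_p)$ and $(\nu_q)$. Define constants in $R$ by
\[\lambda_i\otimes\lambda_j=\sum_p\alpha_{ijp}\mu_p,\qquad
\lambda_i\circ\mathrm{mult}=\sum_p\beta_{ip}\mu_p,\qquad
\lambda_i(1)=\sum_q\gamma_{iq}\nu_q,\qquad
1=\sum_q\delta_q\nu_q,\]
where $\mathrm{mult}:\ms A\otimes\ms A\to\ms A$ is the multiplication. Then
$F_R$ is represented by the quotient of the free algebra
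$R\langle x_1,\dots,x_n\rangle$ by the two-sided ideal generated by
\[u_p=\sum_{i,j}\alpha_{ijp}x_ix_j-\sum_i\beta_{ip}x_i
\qquad\text{and}\qquad
v_q=\sum_i\gamma_{iq}x_i-\delta_q.\]
\end{prop}

\begin{proof}
By Lemma~\ref{coefficients}, a linear map $\rho:\ms A\to B_Y$ equals
$\sum\lambda_ib_i$ for a unique $b\in B^n$. Since $\ms O_Y$ is central in
$B_Y$, local sections $a,a'$ of $\ms A$ satisfy
\[\rho(a)\rho(a')-\rho(aa')
=\sum_{i,j}\lambda_i(a)\lambda_j(a')\,b_ib_j-\sum_i\lambda_i(aa')\,b_i
=\sum_p\mu_p(a\otimes a')\,u_p(b).\]
Likewise $\rho(1)-1=\sum_q\nu_q\,v_q(b)$. By the uniqueness in
Lemma~\ref{coefficients}, applied to $\ms A\otimes\ms A$ and to $\ms O_Y$, the
map $\rho$ is an algebra homomorphism if and only if all $u_p(b)$ and $v_q(b)$
vanish.
\end{proof}

The rest of the argument is formal.

\begin{proof}[Proof of Theorem~\ref{main} when $\ms O_Y$ is friendly]
By Proposition~\ref{equations}, $S$ is covered by affine opens $\Spec R$ for
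which $F_R$ is represented by an algebra $C_R$. For any $R\to R'$ and any
$R'$-algebra $B$, equation \eqref{adj} gives
\[F_{R'}(B)=F_R(B)=\Hom_{R\text{-}\alg}(C_R,B)
=\Hom_{R'\text{-}\alg}(R'\otimes_RC_R,B).\]
Thus $F_{R'}$ is representable too, and
\begin{equation}\label{bc}
C_{R'}=R'\otimes_RC_R.
\end{equation}
These identifications are the unique ones that respect the universal
homomorphisms, so they are transitive.

It follows that the affine opens on which $F_R$ is representable form a basis
of $S$, and by \eqref{bc} the $C_R$ are the sections of a quasi-coherent
algebra $\ms C_\phi$. On each such open, both $\sHom_\alg(\ms C_\phi,\ms B)$
and $\CF_\phi(\ms B)$ have set of sections $F_R(\Gamma(\Spec R,\ms B))$,
compatibly with restriction and naturally in $\ms B$. This proves
part~\ref{exists}, and taking global sections gives part~\ref{literal}.

In part~\ref{change} we have $\phi'_*\ms O_{X'}=g^*\ms A$, so $\phi'$
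satisfies \condC\ by Remark~\ref{friendly}. Cover $S'$ by affine opens
$\Spec R'$, each mapping into a member $\Spec R$ of our basis. The functors
$F_{R'}$ are representable, so $\ms C_{\phi'}$ exists by the preceding
paragraph. The pullback of the universal homomorphism for $\phi$ defines a map
$\ms C_{\phi'}\to f^*\ms C_\phi$, which on $\Spec R'$ is the isomorphism
\eqref{bc}.
\end{proof}

\subsection{The hypothesis on the structure sheaf}\label{unit}
Friendliness of $\ms O_Y$ entered only through the equation $\rho(1)=1$. It is
forced as soon as the Clifford functor has a point in an everywhere nonzero
locally free algebra.

\begin{lem}\label{split}
Let $\ms A$ be friendly, and let $\ms B$ be a locally free $\ms O_S$-algebra
all of whose stalks are nonzero. If there is a homomorphism
$\rho:\ms A\to\pi^*\ms B$, then $\ms O_Y$ is friendly.
\end{lem}

\begin{proof}
Choose a basis of $\ms B$ near a point $s\in S$. The ring $\ms B\otimes k(s)$
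is nonzero, so some coordinate of $1$ is invertible near $s$. After shrinking
$S$, we obtain a linear map $\tau:\ms B\to\ms O_S$ with $\tau(1)=1$. Then
$\pi^*\tau\circ\rho$ is a retraction of $\ms O_Y\to\ms A$, and
Remark~\ref{friendly} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in the remaining cases]
For part~\ref{literal} we may treat the components separately, so let $S$ be
connected and $\ms O_Y$ not friendly. The support of a locally free algebra is
open and closed. By Lemma~\ref{split}, the only locally free $\ms B$ admitting
a homomorphism $\ms A\to\pi^*\ms B$ is therefore $\ms B=0$, and we may take
$\ms C=0$.

For parts~\ref{exists} and~\ref{change}, the formal argument above applies
once $F_R$ is represented, locally on $S$, by an algebra of the stated form.
Over a field every algebra is free. By the preceding paragraph, either
$\ms O_Y$ is friendly or the zero algebra represents $F_R$.

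Finally, let $Y$ be proper, flat and finitely presented over $\Spec R$. For
this case alone we quote a theorem of Grothendieck: there is a finitely
presented $R$-module $Q$ with $\Gamma(Y,M_Y)\cong\Hom_R(Q,M)$, naturally in
the $R$-module $M$. See \cite[7.7.6]{EGA3}, and \cite[(1.1)]{AK} for
non-noetherian $R$. Evaluation at generators of $Q$ gives finitely many
natural linear maps $c_q:\Gamma(Y,M_Y)\to M$ with zero common kernel. By
naturality, $c_q(hm)=c_q(h)m$ for $h\in\Gamma(Y,\ms O_Y)$ and $m\in M$. Set
$\gamma_{iq}=c_q(\lambda_i(1))$ and $\delta_q=c_q(1)$. Then
$c_q(\rho(1)-1)=v_q(b)$, and the proof of Proposition~\ref{equations} goes
through unchanged.
\end{proof}

\section{Counterexamples}\label{counter}

We show that none of the three parts of Theorem~\ref{main} holds under
condition \condC\ alone.

\subsection{The unit relation}
In \cite[Definition~2.3.11]{KL} the unit relation is imposed through a map
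$\ms O_S\to(\pi_*\ms A^\vee)^\vee$. The unit of $\ms A$ only supplies a map
with source $(\pi_*\ms O_Y)^\vee$. The difference is harmless if
$\pi_*\ms O_Y=\ms O_S$ universally, and then $\ms O_Y$ is friendly. In general
it matters.

\begin{example}
There is a finite flat $\phi$ of degree $2$ satisfying \condC, with $\pi$
projective, for which no sheaf of $\ms O_S$-algebras $\ms C$ satisfies
$\Hom_\alg(\ms C|_U,\ms O_U)\cong\CF_\phi(\ms O_S)(U)$ for all open
$U\subset S$. In particular, no algebra has the universal property on locally
free algebras compatibly with base change.
\end{example}

\begin{proof}
Let $k=\mathbf F_2$, let $X=Y$ be a smooth projective geometrically connected
$k$-curve of genus $h\geq2$, and let $\phi$ be its Frobenius. Let $\pi$ map
$Y$ to the origin of $S=\Spec k[x,y]$.

By Serre duality, $\Hom(\ms A,\ms O_Y)$ is dual to
\[H^1(Y,\ms A\otimes\omega)=H^1(Y,\phi^*\omega)=H^1(Y,\omega^{\otimes2})=0.\]
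The line bundle $\ms L=\ms A/\ms O_Y$ has Euler characteristic $0$, hence
degree $h-1>0$. The sheaf $\ms A\otimes\ms A$ has a filtration with quotients
$\ms A$, $\ms L$ and $\ms L^{\otimes2}$, so
$\Hom(\ms A\otimes\ms A,\ms O_Y)=0$ as well. For $\ms N=\ms A$ or
$\ms A\otimes\ms A$ and any $\Spec R\to S$, flat base change over $k$ gives
\[\Gamma(Y_R,\ms N_R^\vee)=\Gamma(Y,\ms N^\vee)\otimes_kR/(x,y)=0.\]
Thus \condC\ holds.

Let $j:U\to S$ be the complement of the origin. As $\pi^{-1}(U)$ is empty,
$\CF_\phi(\ms O_S)(U)$ is a point. We would therefore have a homomorphism
$\ms C|_U\to\ms O_U$, and hence one from $\ms C$ to $j_*\ms O_U=\ms O_S$. But
$\CF_\phi(\ms O_S)(S)$ is empty, since $\Hom(\ms A,\ms O_Y)=0$.
\end{proof}

\subsection{Finiteness and connectedness}

\begin{example}
For non-finite $\phi$, condition \condC\ need not survive base change.
\end{example}

\begin{proof}
Let $Y=S$ be the affine plane over a field $k$, and let $X$ be the complement
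of the origin. Then $\ms A=\ms O_Y$, so \condC\ holds. Over a line through the
origin, $\phi'_*\ms O_{X'}$ corresponds to $k[t,t^{-1}]$, which is not a
finite $k[t]$-module.
\end{proof}

\begin{example}
Part~\ref{literal} of Theorem~\ref{main} fails for general $S$.
\end{example}

\begin{proof}
Let $R=\prod_nk_n$ be an infinite product of fields. Put $S=\Spec R$,
$Y=\Spec(R/\bigoplus_nk_n)$ and $X=\emptyset$. Then $\ms A=0$, so \condC\
holds. Each $k_n$ is a locally free $R$-algebra with $(k_n)_Y=0$. An algebra
$\ms C$ as in part~\ref{literal} would thus map to every $k_n$, and hence to
$R$. But the zero algebra has no homomorphism to $\ms O_Y\neq0$.
\end{proof}

\appendix

\section{Explicit computations}\label{explicit}

\subsection{The Clifford algebra of a form}
The following is proved over a field in \cite[Appendix~A]{KL}.

\begin{example}
Let $f\in R[y_1,\dots,y_n]$ be a form of degree $d\geq1$, and let $\phi$ be
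the projection of the hypersurface $y_0^d=f$ to $Y=\mathbf P^{n-1}_R$. Then
$\ms C_\phi$ is Roby's algebra.
\end{example}

\begin{proof}
We have $\ms A=\bigoplus_{i=0}^{d-1}\ms O(-i)$, and $\ms O(-i)$ is friendly for
all $i\geq0$. On the chart $y_j\neq0$, the algebra $\ms A$ is generated by
$y_0/y_j$, subject only to $(y_0/y_j)^d=f/y_j^d$. A homomorphism
$\ms A\to B_Y$ is therefore a linear map $\ms O(-1)\to B_Y$ with $d$-th power
$f$. By Lemma~\ref{coefficients}, it is a tuple $b\in B^n$ with
$(\sum b_iy_i)^d=f$ in $B[y_1,\dots,y_n]$.
\end{proof}

\subsection{A Clifford algebra that is not locally free}

\begin{example}
Let $k$ be algebraically closed of characteristic different from $2$. There is
a finite flat double cover $\phi$ of a smooth projective curve over
$S=\Spec k[t]$, with $\ms O_Y$, $\ms A$ and $\ms A\otimes\ms A$ friendly, such
that $\ms C_\phi=k[t]/(t)$.
\end{example}

\begin{proof}
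Let $E$ be an elliptic curve over $k$ and $Y=E\times S$. By flat base change,
every vector bundle pulled back from $E$ is friendly. Let $\ms L$ be the
pullback of a line bundle of order $2$, and fix a trivialization of
$\ms L^{\otimes2}$. Define $X$ by the algebra $\ms A=\ms O_Y\oplus\ms L$, whose
product $\ms L^{\otimes2}\to\ms O_Y$ is $t$ times the trivialization.

Since $\Hom(\ms L,\ms O_Y)=0$, Lemma~\ref{coefficients} shows that every
linear map $\ms A\to B_Y$ kills $\ms L$. Exactly one such map preserves $1$.
It is multiplicative if and only if $t=0$ in $\Gamma(Y,B_Y)=B$.
\end{proof}

\end{document}
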